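\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\est}{\widetilde{\mathbf{d}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\anc}[2]{#1_{[#2]}}

\title{The Optimal Dependence on $\epsilon$ for Approximate\\ Minimum Spanning Trees in Euclidean Metrics}
\author{Claude}
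\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ockendorff, Hommelsheim, Sohler, and Yue showed that a $(1+\eps)$-approximate minimum spanning tree (MST) of a general doubling metric costs $\Theta(\log n+\eps^{-1}\log(1/\eps))$ time per point, up to the trivial quadratic bound. They asked for the right dependence on $\eps$ for Euclidean inputs.

We determine it in terms of the intrinsic dimension. For Euclidean metrics of constant doubling dimension $t\ge2$ and arbitrary ambient dimension, given by a distance oracle, the complexity is
\[
\Theta\Big(n\log n+\min\big\{n^2,\ n\,\eps^{-t/(t+1)}\big\}\Big).
\]
The algorithm is deterministic, and the lower bound is unconditional and allows randomization. For subsets of $\ell_p$ with $1<p<\infty$, the exact exponent is $t/(t+\min\{p,2\}-1)$.

For points given by coordinates in $\R^d$, we show that the optimal exponent of $1/\eps$ has the same limit, as $d\to\infty$, as the exponent of $n$ in the per-point cost of \emph{exact} bichromatic closest pair on integer inputs. Under the Orthogonal Vectors Hypothesis, no exponent below $1$ works in all dimensions, even with a doubly exponential dependence on $d$.
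\end{abstract}

\section{Introduction}

Given $n$ points in a metric space and $\eps\in(0,1/2)$, we want to output a spanning tree whose weight is within a factor $1+\eps$ of the minimum. In low-dimensional spaces this takes $O(n\log n)$ time for each fixed $\eps$, so the main issue is the price of accuracy.

In $\R^d$ this price was long exponential in the dimension. Callahan and Kosaraju~\cite{CK93} obtained time $O(n\log n+n\eps^{-d/2}\log(1/\eps))$ from well-separated pairs. Arya and Mount~\cite{AM16} removed $d$ from the exponent, with time $O(n\log n+n\eps^{-2}\log^2(1/\eps))$. H\"ockendorff, Hommelsheim, Sohler, and Yue~\cite{HHSY26} then settled the problem for general metrics of bounded doubling dimension given by a distance oracle. There the complexity is
\begin{equation}\label{eq:general}
\Theta\big(n\log n+\min\{n^2,\ n\eps^{-1}\log(1/\eps)\}\big).
\end{equation}
For points in $\R^d$ they lowered the exponent of $1/\eps$ to any constant above $1-1/(\lceil d/2\rceil+1)$. Their main open question is the optimal dependence on $\eps$ in fixed-dimensional Euclidean space.

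Their Euclidean saving comes from the exact bichromatic closest pair (BCP) algorithm of Agarwal, Edelsbrunner, Schwarzkopf, and Welzl~\cite{AESW91}, whose expected time is $O(n^{2-2/(\lceil d/2\rceil+1)+\kappa})$ for any $\kappa>0$. The saving therefore vanishes as the ambient dimension grows. For intrinsically low-dimensional data in a high-dimensional space, we know of no bound better than \eqref{eq:general}. We also know of no earlier lower bound for Euclidean inputs that is polynomial in $1/\eps$ with an explicit exponent.

More is known about the exact problem. Cheng, Mo, and Ding~\cite{CMD26} recently solved exact BCP and MST in $\R^3$ in expected time $O(n\log^{25}n)$. In the other direction, the Orthogonal Vectors Hypothesis (OVH) implies that exact BCP needs time $n^{2-o(1)}$ in very slowly growing dimension. This was shown by Williams~\cite{Wil18} and sharpened by Chen~\cite{Che20} and by Saha, Xu, and Ye~\cite{SXY26}. To apply such a result to approximation, one must control the precision of the hard instances. If they require $\eps=n^{-C}$, they only bound the exponent of $1/\eps$ from below by $1/C$.

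\subsection{Our Results}

Our first results use the model of~\cite{HHSY26}: a real RAM that receives point labels and a unit-cost oracle for exact distances. Hidden constants depend on the intrinsic dimension and on $p$, but not on the ambient dimension.

\paragraph{MST in Euclidean and $\ell_p$ metrics.}
The first theorem gives a polynomial improvement over \eqref{eq:general} without using coordinates.

\begin{theorem}\label{thm:upper}
Fix $t\ge1$ and $1<p<\infty$, and let $s=\min\{p,2\}-1$. There is a deterministic algorithm that, given an $n$-point subset of $\ell_p$ of doubling dimension at most $t$ and $\eps\in(0,1/2)$, computes a $(1+\eps)$-approximate MST in time
\[
O\Big(n\log n+\min\big\{n^2,\ n\,\eps^{-t/(t+s)}\big\}\Big).
\]
The same holds for all $(K,t)$-homogeneous, $(L,s)$-smooth metrics (Definitions~\ref{def:hom} and~\ref{def:smooth}), for any constants $K$, $L$, and $s\in(0,1]$.
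\end{theorem}

For Euclidean metrics the exponent is $t/(t+1)$. The general form gives this exponent also for doubling subsets of hyperbolic space, and of any CAT(0) space. If points are given as vectors of length $D$, the running time is multiplied by the $O(D)$ cost of evaluating a distance.

\paragraph{Lower bounds.}
Theorem~\ref{thm:upper} is optimal up to a constant factor. Note that a doubling dimension is always the binary logarithm of an integer.

\begin{theorem}\label{thm:lower}
Fix $t=\log_2\lambda$ for an integer $\lambda\ge4$, fix $1<p<\infty$, and let $s=\min\{p,2\}-1$. Let $n$ be sufficiently large and $\eps\in(0,1/2)$. Suppose a randomized algorithm outputs a $(1+\eps)$-approximate MST with probability at least $2/3$ on every $n$-point subset of $\ell_p$ of doubling dimension at most $t$. Then its worst-case expected running time is
\[
\Omega\Big(n\log n+\min\big\{n^2,\ n\,\eps^{-t/(t+s)}\big\}\Big).
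\]
\end{theorem}

The same proofs give the optimal exponent for the number of distance queries needed to find a $(1+\eps)$-approximate traveling salesman tour (Corollary~\ref{cor:tsp} and Lemma~\ref{lem:queries}).

\paragraph{MST in low-dimensional Euclidean spaces.}
Now let the input be given by coordinates in $\R^d$, with $d$ fixed. We compare two exponents, both defined for Las Vegas algorithms.
\begin{itemize}
\item $\alpha_d$ is the infimum of all $\alpha\ge0$ such that a $(1+\eps)$-approximate MST in $\R^d$ can be computed in expected time $O(n\log n+n\eps^{-\alpha})$.
\item $\theta_d$ is the infimum of all $\theta\ge0$ such that, for every constant $C$, exact BCP on two sets of at most $n$ points in $\{0,\dots,n^C\}^d$ can be solved in expected time $O(n^{1+\theta})$.
\end{itemize}

\begin{theorem}\label{thm:equiv}
For every $d$ we have $\alpha_d\le\theta_d$. Moreover, $\lim_{d\to\infty}\alpha_d=\lim_{d\to\infty}\theta_d$.
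\end{theorem}

With~\cite{AESW91}, the first part gives $\alpha_d\le1-2/(\lceil d/2\rceil+1)$, twice the saving of~\cite{HHSY26}. For instance, the bound on $\alpha_4$ drops from $2/3$ to $1/3$. With~\cite{CMD26} it gives $\alpha_3=0$. The second part needs no complexity assumption. It says that any dimension-independent exponent below $1$ would give a truly subquadratic \emph{exact} algorithm in all fixed dimensions, with a common exponent. The same reduction yields the following.

\begin{theorem}\label{thm:ovh}
Assume OVH. For every integer $t\ge1$ there is a constant $K$ with the following property. No randomized algorithm computes a $(1+\eps)$-approximate MST of every $(K,t)$-homogeneous subset of $\R^d$, given by coordinates, in time $2^{2^{O(d)}}n^{1+o(1)}\eps^{-\alpha}$ for a constant $\alpha<t/(t+1)$. In particular, no constant $\alpha<1$ is achievable on arbitrary subsets of $\R^d$.
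\end{theorem}

Thus, under OVH, coordinates do not improve the exponent $t/(t+1)$, and the exponent $1$ of~\cite{HHSY26} is the best dimension-independent one. We do not determine $\alpha_d$ for any individual $d\ge4$. The unconditional Theorem~\ref{thm:lower} does not bound it, because its instances have ambient dimension growing with $n$.

\subsection{Technical Overview}

We describe the Euclidean case and ignore constant factors.

\subsubsection{Upper Bounds}

As in~\cite{CK93,AM16,HHSY26}, we choose one short edge between each well-separated pair of clusters $U,V$ and take the MST of these edges. Suppose $U$ and $V$ have diameter and distance about $R$. The algorithms of~\cite{AM16,HHSY26} replace the clusters by $\delta$-nets, which causes error $\delta$. A $\delta$-net with $M$ points certifies MST weight $M\delta$, so this error is affordable once $M\ge1/\eps$.

\paragraph{Second-order error.}
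Let $x\in U$ and $y\in V$ lie within $\delta$ of net points $x'$ and $y'$. In a Euclidean metric,
\[
\dist(x,y)=\dist(x,y')+\dist(x',y)-\dist(x',y')\pm\delta^2/R .
\]
This quadratic gain is familiar from Dudley's approximation of convex bodies~\cite{Dud74}. In the form above it needs no coordinates: each point only has to query the $M$ net points of the other cluster. The ratio of error to certified weight becomes $\delta/(RM)$. Since $M\le(R/\delta)^t$, this ratio is at most $M^{-1-1/t}$. Hence $M=\eps^{-t/(t+1)}$ suffices.

\paragraph{Removing the logarithms.}
A point lies in clusters at many scales, and paying $M$ at each of them would lose a logarithmic factor. We therefore write $\dist(x,y)$ as a telescoping sum along the paths of $x$ and $y$ in a net hierarchy. The shorter a step on one path, the coarser the net against which we evaluate it. This is the sparse-grid principle of numerical analysis~\cite{BG04}, with resolutions chosen from the actual net sizes. We choose them so that both the work charged to a point and the error charged to a net point are geometric series. A dynamic program minimizes the resulting estimate in time proportional to the number of distances it uses. The critical level of~\cite{HHSY26} handles the final sum over levels.

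\subsubsection{Lower Bounds}

Following~\cite{ANOY14,HHSY26}, we hide one slightly shorter edge between two clusters. The new requirement is that the metric be Euclidean. We embed a $2^t$-ary ultrametric so that each point has a private coordinate, and then let the two endpoints of the hidden edge share theirs. Exactly one squared distance changes, and it changes by $2$. For clusters of $R^t$ points at distance $R$, the saving is $1/R$ against a weight of $R^t$. This is the same tradeoff as in the algorithm.

When coordinates are visible, we replace the private coordinates by a hard instance of exact BCP. That instance must have a gap of $n^{-\delta}$ for an arbitrarily small $\delta>0$. We obtain it from an arbitrary instance by a precision reduction, which expands the two sides in very different bases so that all carries can be guessed cheaply.

\subsection{Organization of the Paper}

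Section~\ref{sec:prelim} introduces smooth metrics and the net hierarchy. Section~\ref{sec:estimator} develops the closest-pair estimator, and Section~\ref{sec:main} uses it to prove Theorem~\ref{thm:upper}. Section~\ref{sec:fixed} proves Theorems~\ref{thm:equiv} and~\ref{thm:ovh}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. Our real RAM performs arithmetic operations, comparisons, and distance queries at unit cost. It may use finitely many real constants and has no floor function. A set is \emph{$r$-separated} if its pairwise distances are at least $r$. The \emph{doubling dimension} of $(X,\dist)$ is the least $t$ such that each ball can be covered by at most $2^t$ balls of half its radius.

\begin{definition}[Homogeneous metric]\label{def:hom}
A metric is \emph{$(K,t)$-homogeneous} if, for all $R\ge r>0$, every $r$-separated subset of a ball of radius $R$ has at most $K(R/r)^t$ points.
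\end{definition}

A metric of doubling dimension at most $t$ is $(4^t,t)$-homogeneous. To see this, halve the radius of the covering balls until it is below $r/2$.

\begin{definition}[Smooth metric]\label{def:smooth}
Let $s\in(0,1]$. A metric is \emph{$(L,s)$-smooth} if, whenever $\dist(x,x'),\dist(y,y')\le\delta$ and $\dist(x,y)\ge4\delta>0$,
\[
\big|\dist(x,y)-\dist(x',y)-\dist(x,y')+\dist(x',y')\big|\le L\,\dist(x,x')\Big(\frac{\delta}{\dist(x,y)}\Big)^{s}.
\]
\end{definition}

\begin{lemma}\label{lem:smooth}
For $1<p<\infty$, the space $\ell_p$ is $(L_p,s)$-smooth with $s=\min\{p,2\}-1$ and a constant $L_p$. Every CAT(0) space is $(3,1)$-smooth.
\end{lemma}

\begin{proof}
Write $D=\dist(x,y)$ and $\xi=\dist(x,x')$, and let $q=p/(p-1)$. The gradient $J$ of $\|\cdot\|_p$ is invariant under positive scaling, and at a unit vector $a$ its coordinates are $\sgn(a_i)|a_i|^{p-1}$. Let $a,b$ be unit vectors. Then $|J(a)_i-J(b)_i|$ is at most $2|a_i-b_i|^{p-1}$ if $p\le2$, and at most $(p-1)|a_i-b_i|(|a_i|+|b_i|)^{p-2}$ if $p>2$. Using H\"older's inequality in the second case, we get $\|J(a)-J(b)\|_q=O(\|a-b\|_p^s)$.

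With $x_\tau=x'+\tau(x-x')$, the expression to be bounded equals
\[
\int_0^1\big\langle J(x_\tau-y)-J(x_\tau-y'),\ x-x'\big\rangle\,d\tau .
\]
The two arguments of $J$ have norm at least $D/2$ and differ by at most $\delta$. Their normalizations therefore differ by at most $4\delta/D$, and the integral is $O(\xi(\delta/D)^s)$ in absolute value.

CAT(0) spaces satisfy the quadrilateral inequality (see~\cite{BN08})
\[
|\dist(x,y)^2-\dist(x',y)^2-\dist(x,y')^2+\dist(x',y')^2|\le2\,\dist(x,x')\,\dist(y,y').
\]
Write the last three distances on the left as $D+e_1$, $D+e_2$, and $D+e_3$. The triangle inequality gives $e_1^2\le\xi\delta$ and $|e_3^2-e_2^2|\le3\xi\delta$. Hence $2D|e_3-e_1-e_2|\le6\xi\delta$.
\end{proof}

\subsection{Net Hierarchy}\label{sec:nets}

Let $X$ be $(K,t)$-homogeneous with $n\ge2$ points. The following construction is standard~\cite{Tal04,HM06}; we include it to fix notation.

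Let $H=\lceil\log(n/\eps)\rceil+1$. Pick $o\in X$ and rescale so that $\max_x\dist(o,x)=2^{H-1}$. We build sets $\{o\}=N_H\subseteq\dots\subseteq N_0$ such that $N_j$ is $2^j$-separated and each point of $X$ has a \emph{representative} in $N_j$ at distance less than $2^j$. Two points of $N_j$, possibly equal, are \emph{neighbors at level $j$} if their distance is at most $64\cdot2^j$.

To obtain $N_j$, start from $N_{j+1}$ and scan $X$, adding a point whenever no chosen point is at distance less than $2^j$. It suffices to compare points whose representatives in $N_{j+1}$ are neighbors. By homogeneity this takes $O(1)$ comparisons per point. The neighbor lists of $N_j$ are found in the same way, since neighbors at level $j$ have neighboring representatives at level $j+1$. The total time is $O(nH)$.

\paragraph{Discarding very close points.}
We have $n\le\eps2^{H-1}\le\eps\MST(X)$. Moving every point to its representative in $N_0$ shows that $\MST(N_0)\le\MST(X)+2n$. Conversely, attaching $X\setminus N_0$ to a tree on $N_0$ costs at most $n$. At the loss of a factor $1+O(\eps)$, we may thus assume $X=N_0$. Then $|X|\le n$ and $\MST(X)\ge2^{H-2}$.

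\paragraph{Ranks and ancestors.}
The \emph{rank} $\rk(x)$ is the largest $j$ with $x\in N_j$. The \emph{parent} $\pi(x)$ of $x\ne o$ is its representative in $N_{\rk(x)+1}$. Let $\anc xj$ be the first point of rank at least $j$ in the sequence $x,\pi(x),\pi(\pi(x)),\dots$. Ranks increase strictly along this sequence, so
\begin{equation}\label{eq:anc}
\dist(x,\pi(x))<2^{\rk(x)+1}\qquad\text{and}\qquad\dist(x,\anc xj)<2^{j+1}.
\end{equation}
Each point has $O(1)$ children of each rank, and we store them in order of decreasing rank. The \emph{level-$\ell$ cluster} of $u\in N_\ell$ is $\{x:\anc x\ell=u\}$. The clusters of one level partition $X$.

\subsection{Well-Separated Pairs}

For $0\le\ell<H$, a \emph{pair of level $\ell$} consists of the level-$\ell$ clusters $U,V$ of distinct points $u,v\in N_\ell$ such that
\begin{enumerate}[(i)]
\item $\anc u{\ell+1}$ and $\anc v{\ell+1}$ are neighbors at level $\ell+1$, and
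\item either $\ell=0$, or $u$ and $v$ are not neighbors at level $\ell$.
\end{enumerate}
Let $\Psi$ be the set of these unordered pairs, stored by their centers and levels. The neighbor lists yield $\Psi$ in time $O(nH)$. Any two distinct points lie on opposite sides of exactly one pair. Its level is the highest one at which their ancestors are not neighbors, or $0$ if there is no such level.

Pairs of level $0$ consist of singletons. For $\ell\ge1$, \eqref{eq:anc} shows that both clusters have diameter less than $4\cdot2^\ell$ and that $\dist(U,V)>60\cdot2^\ell$. In all cases $\dist(u,v)\le132\cdot2^\ell$. Hence each level-$\ell$ cluster belongs to $O(1)$ pairs of level $\ell$, and one of $u,v$ has rank between $\ell$ and $\ell+7$. It follows that $|\Psi|=O(n)$.

For a pair $(U,V)$ of level $\ell$ and $0\le j\le\ell$, put
\[
U_j=U\cap N_j,\qquad V_j=V\cap N_j,\qquad M_j=\max\{|U_j|,|V_j|\}.
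\]
Then $M_j$ is nonincreasing in $j$, and
\begin{equation}\label{eq:M}
M_\ell=1,\qquad M_j=O(2^{t(\ell-j)}).
\end{equation}
A search along the child lists returns $U_j$ and $V_j$, sorted by decreasing rank, in time $O(H+M_j)$.

We use the following fact about $2$-separated pairs (\cite{CK93}; for general metrics see~\cite[Section~3]{HHSY26}). Each pair contains at most one edge of an MST, and replacing each MST edge by any edge of its pair again gives a spanning tree. This implies the next lemma.

\begin{lemma}\label{lem:wspd}
Let $\eta\ge0$. Suppose that for each $(U,V)\in\Psi$ a graph $G$ on $X$ has an edge in $U\times V$ of length at most $(1+\eta)\dist(U,V)+e(U,V)$, where $e(U,V)\ge0$. Then $\MST(G)\le(1+\eta)\MST(X)+\sum_{(U,V)\in\Psi}e(U,V)$.
\end{lemma}

\subsection{Level Weights}

As in~\cite{HHSY26}, let $j^*$ be a level maximizing $2^{j/2}|N_j|$. We use it only through the nondecreasing weights
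\[
\omega_j=2^{\max\{0,\ j-j^*\}/4}.
\]

\begin{lemma}\label{lem:weights}
We have $\sum_{x\in X}\omega_{\rk(x)}=O(n)$ and $\sum_{j=0}^H2^j|N_j|/\omega_j=O(\MST(X))$.
\end{lemma}

\begin{proof}
For $j>j^*$ we have $|N_j|\le2^{-(j-j^*)/2}n$, which gives the first bound. Next, $2^j|N_j|\le4\MST(X)$ for every $j$. If $|N_j|\ge2$, this follows by shortcutting a doubled MST to a tour of $N_j$. Otherwise it follows from $\MST(X)\ge2^{H-2}$. The terms of the second sum with $j\ge j^*$ are therefore bounded by a geometric series. So are those with $j<j^*$, because then $2^j|N_j|\le2^{-(j^*-j)/2}\,2^{j^*}|N_{j^*}|$.
\end{proof}

\section{A Multiscale Estimator for Closest Pairs}\label{sec:estimator}

In this section $X$ is also $(L,s)$-smooth, and $(U,V)$ is a pair of level $\ell\ge1$.

\begin{definition}[Schedule]
A \emph{schedule} consists of integers $0\le j_0\le m\le\ell$ and a nonincreasing function $h\colon\{0,\dots,m-1\}\to\{m,\dots,\ell\}$ with $h(j)=\ell$ for $j<j_0$. Its \emph{error} is
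\[
\err(U,V)=\sum_{j=0}^{m-1}2^{\,j+s(h(j)-\ell)}.
\]
A point of $U\cup V$ is \emph{active} if its rank is at least $j_0$.
\end{definition}

Informally, all distances between $U_m$ and $V_m$ are queried. An active point of rank $j<m$ sees the opposite cluster only at level $h(j)$, and inactive points are ignored.

Let $w\in U\cup V$ have rank $j<m$, and let $y$ lie in the opposite cluster. Define
\[
g(w,y)=\begin{cases}\dist(w,\anc y{h(j)})-\dist(\pi(w),\anc y{h(j)})&\text{if }j\ge j_0,\\0&\text{otherwise.}\end{cases}
\]
Let $P(x)$ be the set of points that precede $\anc xm$ in the sequence $x,\pi(x),\dots$. For $x\in U$ and $y\in V$, our estimate is
\[
\est(x,y)=\dist(\anc xm,\anc ym)+\sum_{w\in P(x)}g(w,y)+\sum_{w\in P(y)}g(w,x).
\]

\begin{lemma}[Accuracy]\label{lem:accuracy}
For all $x\in U$ and $y\in V$, $|\dist(x,y)-\est(x,y)|\le4\max\{L,1\}\err(U,V)$.
\end{lemma}

\begin{proof}
Telescoping first in $x$ and then in $y$ gives
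\[
\dist(x,y)=\dist(\anc xm,\anc ym)+\sum_{w\in P(x)}\big(\dist(w,y)-\dist(\pi(w),y)\big)+\sum_{w\in P(y)}\big(\dist(w,\anc xm)-\dist(\pi(w),\anc xm)\big).
\]
Consider $w\in P(x)$ of rank $j$. If $w$ is active, apply Definition~\ref{def:smooth} to $w,\pi(w),y,\anc y{h(j)}$ with $\delta=2^{h(j)+1}$. Its hypotheses hold by \eqref{eq:anc}, since $j<h(j)\le\ell$ and $\dist(w,y)>60\cdot2^\ell$. So the term of $w$ differs from $g(w,y)$ by at most $2L\cdot2^{j+s(h(j)-\ell)}$. If $w$ is inactive, the difference is at most $2^{j+1}$ by the triangle inequality, and $h(j)=\ell$.

The same bounds hold for $w\in P(y)$, because $h(j)\ge m$ makes $\anc x{h(j)}$ the level-$h(j)$ ancestor of $\anc xm$. Finally, each of $P(x)$ and $P(y)$ has at most one point of each rank.
\end{proof}

\begin{lemma}[Minimization]\label{lem:dp}
A pair $(x,y)\in U\times V$ minimizing $\est$ can be found in time
\[
O\Big(H+|U_m||V_m|+\sum_{w\in U\cup V:\ j_0\le\rk(w)<m}M_{h(\rk(w))}\Big).
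\]
It satisfies $\dist(x,y)\le\dist(U,V)+O(\err(U,V))$.
\end{lemma}

\begin{proof}
The last claim follows from Lemma~\ref{lem:accuracy}. Since $\est(x,y)=\est(\anc x{j_0},\anc y{j_0})$, only active points matter, and we list them within the stated time.

For active $w\in U$, define a function on $V$ by
\begin{equation}\label{eq:table}
T_w(y)=\min\Big(\{0\}\cup\big\{T_{w'}(y)+g(w',y):\ \pi(w')=w,\ j_0\le\rk(w')<m\big\}\Big).
\end{equation}
Define $T_w$ symmetrically for $w\in V$. Unrolling the recursion shows that, for $a\in U_m$, the value $T_a(y)$ is the minimum of $\sum_{w\in P(x)}g(w,y)$ over all $x$ with $\anc xm=a$. Each $g(w,y)$ depends on $y$ only through $\anc ym$, and likewise with the sides exchanged. The two sums in $\est$ can therefore be minimized independently:
\begin{equation}\label{eq:core}
\min_{x\in U,\,y\in V}\est(x,y)=\min_{a\in U_m,\ b\in V_m}\big(\dist(a,b)+T_a(b)+T_b(a)\big).
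\end{equation}

It remains to compute the tables. A function that depends on $y$ only through $\anc yi$ is \emph{stored at level $i$} as an array indexed by $V_i$. These sets are prefixes of the list sorted by decreasing rank. To refine such an array to a level $i'\le i$, extend it in list order, copying each new entry from the entry of its parent. This takes $O(|V_{i'}|)$ time.

Initially every table is zero and stored at level $\ell$. Process the active points $w\in U$ of rank below $m$ in order of increasing rank. When $w$ has rank $j$, all its children have been processed. Since $h$ is nonincreasing, every table is stored at a level at least $h(j)$. Refine $T_w$ and $T_{\pi(w)}$ to level $h(j)$, and replace $T_{\pi(w)}$ by the entrywise minimum of itself and $T_w+g(w,\cdot)$. This evaluates \eqref{eq:table} at cost $O(M_{h(j)})$ for $w$. Treat $V$ in the same way.

Finally, refine the tables of $U_m\cup V_m$ to level $m$ and evaluate \eqref{eq:core}, in time $O(|U_m||V_m|)$. Keeping a minimizing point with every entry recovers $(x,y)$.
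\end{proof}

\section{An Optimal Algorithm for MST in Smooth Metrics}\label{sec:main}

Throughout this section $X$ is $(K,t)$-homogeneous and $(L,s)$-smooth, with $t\ge1$.

\subsection{The Algorithm}

Let $z$ be the least integer with $2^{-z(t+s)}\le\eps$, and let $\gamma=2^{zt}=O(\eps^{-t/(t+s)})$. The \emph{budget} of a point of rank $j$ in a pair of level $\ell\ge j$ is
\[
k(j,\ell)=\omega_j\,\gamma\,2^{-(s/2)(\ell-j-z)}.
\]
It is increasing in $j$, and $k(\ell,\ell)\ge1$. All budgets can be tabulated in time $O(H^2)$ by multiplying fixed constants.

For a pair of level $\ell\ge1$, let
\begin{equation}\label{eq:schedule}
\begin{aligned}
j_0&=\min\{j\ge0:k(j,\ell)\ge1\},&\qquad m&=\min\{j\ge0:M_j\le k(j,\ell)\},\\
i(j)&=\max\{i\le\ell:M_i>k(j,\ell)\},& h(j)&=\min\{i(j)+1,\ \ell\}\qquad(0\le j<m).
\end{aligned}
\end{equation}
This is a schedule. First, $j_0\le m\le\ell$, because $M_m\ge1$ and $M_\ell=1$. For $j<m$ we have $M_{m-1}>k(m-1,\ell)\ge k(j,\ell)$. Hence $i(j)$ exists and $i(j)\ge m-1\ge j$, so $h(j)\ge m$. Finally, $i(j)$ is nonincreasing in $j$, and it equals $\ell$ exactly when $j<j_0$.

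\begin{algorithm}[!ht]
\caption{Approximate MST in a smooth metric}\label{alg:main}
\DontPrintSemicolon
compute the nets $N_0,\dots,N_H$, the pairs $\Psi$, and the weights $\omega_j$\;
$G\gets(N_0,\emptyset)$\;
\For{$(U,V)\in\Psi$}{
 \eIf{$(U,V)$ has level $0$}{add its only edge to $G$\;}{
 compute $j_0$, list $U_{j_0}$ and $V_{j_0}$, and compute $m$ and $h$ from \eqref{eq:schedule}\;
 add to $G$ the edge found by Lemma~\ref{lem:dp}, with its true length\;}
}
\Return an MST of $G$, with each discarded point attached to its representative\;
\end{algorithm}

Only the sizes $M_j$ with $j\ge j_0$ are needed to compute the schedule. Once they are known, a monotone scan takes $O(H)$ time.

\subsection{Analysis}

\begin{lemma}\label{lem:error}
The schedules \eqref{eq:schedule} satisfy $\sum_{(U,V)\in\Psi}\err(U,V)=O(\eps)\MST(X)$, where pairs of level $0$ have error $0$.
\end{lemma}

\begin{proof}
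Consider a pair of level $\ell\ge1$ and an index $j<m$, and write $i=i(j)$. The corresponding term of $\err(U,V)$ is at most $2\cdot2^{j+s(i-\ell)}$. Distribute it evenly over the $M_i>k(j,\ell)$ points of the larger of $U_i$ and $V_i$. We keep a separate account $(x,i)$ for each level $i$ and each $x\in N_i$. We claim that this account receives $O(\eps2^i/\omega_i)$ in total. The lemma then follows from Lemma~\ref{lem:weights}.

Introduce the integers
\[
a=i-j\ge0,\qquad b=i-\ell+z.
\]
Then $k(j,\ell)=\omega_j2^{zt+s(b-a)/2}$ and $\omega_j\ge2^{-a/4}\omega_i$. Up to the factor $2$, a single charge to $(x,i)$ is thus at most
\begin{equation}\label{eq:charge}
\frac{2^{\,i-a+s(b-z)}}{2^{-a/4}\,\omega_i\,2^{zt+s(b-a)/2}}
=\frac{2^i}{\omega_i}\,2^{-z(t+s)}\,2^{sb/2-(3/4-s/2)a}
\le\frac{\eps2^i}{\omega_i}\,2^{sb/2-a/4},
\end{equation}
where we used $s\le1$.

Homogeneity restricts the values of $b$ that can occur. By \eqref{eq:M},
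\[
2^{zt+s(b-a)/2}\le k(j,\ell)<M_i=O(2^{t(z-b)}).
\]
Therefore $b\le\frac{s}{2t+s}\,a+O(1)\le a/3+O(1)$.

Now fix the account $(x,i)$. The integers $a$ and $b$ determine $j$ and $\ell$. The point $x$ lies in one cluster of level $\ell$, and hence in $O(1)$ pairs of that level. By \eqref{eq:charge}, its total charge is at most a constant times
\[
\frac{\eps2^i}{\omega_i}\sum_{a\ge0}2^{-a/4}\sum_{b\le a/3+O(1)}2^{sb/2}
=O\Big(\frac{\eps2^i}{\omega_i}\sum_{a\ge0}2^{-a/4+a/6}\Big)=O\Big(\frac{\eps2^i}{\omega_i}\Big).\qedhere
\]
\end{proof}

\subsection{Time Complexity}

\begin{lemma}\label{lem:time}
The loop of Algorithm~\ref{alg:main} takes time $O(nH+n\gamma)$.
\end{lemma}

\begin{proof}
Put $c(j,\ell)=\min\{k(j,\ell),2^{t(\ell-j)}\}$. Consider a pair of level $\ell\ge1$ with centers $u,v$. Apart from $O(H)$, we charge its cost in Lemma~\ref{lem:dp} to its points, so that a point of rank $j<\ell$ pays $O(c(j,\ell))$.

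If $j_0\le j<m$, then $h(j)=i(j)+1$, so $M_{h(j)}\le k(j,\ell)$. Also $M_{h(j)}\le M_j$. By \eqref{eq:M}, the term of such a point is $O(c(j,\ell))$.

Charge each element of $U_m\times V_m$ other than $(u,v)$ to an endpoint of smaller rank. This rank $j$ satisfies $m\le j<\ell$, and the endpoint is charged at most $M_j$ times. We have $M_j\le M_m\le k(m,\ell)\le k(j,\ell)$, so again $M_j=O(c(j,\ell))$.

A point lies in $O(1)$ pairs per level. If its rank is $j$, it pays in total a constant times
\[
\sum_{\ell>j}c(j,\ell)\le\sum_{r=1}^{z}2^{tr}+\omega_j\gamma\sum_{r>z}2^{-(s/2)(r-z)}=O(\omega_j\gamma).
\]
By Lemma~\ref{lem:weights}, these payments add up to $O(n\gamma)$. The remaining cost is $O(H|\Psi|)=O(nH)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
By Lemma~\ref{lem:smooth}, it suffices to treat homogeneous smooth metrics. If $\eps^{-t/(t+s)}\ge n$, run Prim's algorithm on the complete graph in time $O(n^2)$. Otherwise $1/\eps<n^2$, and so $H=O(\log n)$.

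Lemmas~\ref{lem:wspd}, \ref{lem:dp}, and~\ref{lem:error} show that Algorithm~\ref{alg:main} returns a $(1+O(\eps))$-approximation. The graph $G$ has $O(n)$ edges, so its MST takes time $O(n\log n)$. By Lemma~\ref{lem:time}, the total time is $O(n\log n+n\eps^{-t/(t+s)})$. Dividing $\eps$ by a constant finishes the proof.
\end{proof}

\begin{corollary}\label{cor:tsp}
In the setting of Theorem~\ref{thm:upper}, a $(1+\eps)$-approximate traveling salesman tour can be found with $O(n\log n+\min\{n^2,n\eps^{-t/(t+s)}\})$ distance queries, if other computation is free.
\end{corollary}

\begin{proof}
As above, assume $\eps^{-t/(t+s)}<n$. The queries of Algorithm~\ref{alg:main} determine $\est$ on every pair, where $\est=\dist$ at level $0$. Add the error bound of Lemma~\ref{lem:accuracy} to each estimate. This gives known weights between $\dist$ and $\dist+O(\err(U,V))$ on $U\times V$. Choose a tour of $N_0$ that is optimal for these weights.

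A tour that is optimal for $\dist$ has at most two edges in each pair. Otherwise it traverses two edges $xy$ and $x'y'$ in the same direction between the clusters, and exchanging them for $xx'$ and $yy'$ shortens it. By Lemma~\ref{lem:error}, our tour is longer than the optimum by $O(\eps)\MST(X)$. Inserting the discarded points adds at most $2n$, which is also $O(\eps)$ times the optimum.
\end{proof}

\section{Low-Dimensional Euclidean MST}\label{sec:fixed}

We now give reductions in both directions between approximate MST and exact BCP. The reductions from BCP use only numbers with $O(\log n)$ bits, so they apply on the word RAM as well as the real RAM. In Theorem~\ref{thm:ovh}, OVH is assumed for the machine on which the MST algorithm runs.

\subsection{From Approximate MST to Exact Closest Pairs}

This direction uses the net-size threshold of~\cite{AM16,HHSY26}. The gain over~\cite{HHSY26} comes from charging the work to individual points.

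\begin{lemma}\label{lem:alpha-theta}
For every $d$, $\alpha_d\le\theta_d$.
\end{lemma}

\begin{proof}
Fix $\theta$ with $\theta_d<\theta\le1$; this is possible by~\cite{AESW91}. Assume $\eps=2^{-r}$ for an integer $r$, and let $\Gamma=r/\eps$. Subsets of $\R^d$ are $(O(1),d)$-homogeneous, so Section~\ref{sec:prelim} applies. For a pair of level $\ell\ge1$, let $m$ be the least $j\ge\max\{0,\ell-r\}$ with $M_j\le\omega_j\Gamma$. We select a $(1+O(\eps))$-approximate closest pair of $U_m\times V_m$.

\emph{Error.} By \eqref{eq:anc}, $\dist(U_m,V_m)\le\dist(U,V)+2^{m+2}$. There is no loss if $m=0$, and the loss is at most $\eps\dist(U,V)$ if $m=\ell-r$. Otherwise $i=m-1$ satisfies $M_i>\omega_i\Gamma$ and $i<\ell\le i+r$. Distribute the loss over the larger of $U_i$ and $V_i$. An account $(x,i)$ receives $O(2^i/(\omega_i\Gamma))$ from each of $O(r)$ pairs. By Lemmas~\ref{lem:wspd} and~\ref{lem:weights}, we obtain a $(1+O(\eps))$-approximation.

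\emph{Time.} Let $a\le b$ be the sizes of $U_m$ and $V_m$. If $b=1$, there is nothing to do. If $a\le\eps^{-\theta}$, use brute force. Otherwise translate the two sets and round them to a grid of side $\eps2^\ell$, using binary search in time $O(r)$ per point. This changes distances between them by a factor $1\pm O(\eps)$. In grid units the coordinates are integers of size $O(1/\eps)\le a^C$, for a constant $C$. Split the larger set into groups of at most $a$ points, and solve exact BCP for each group, in total expected time $O(ba^\theta)$.

Since $a\le\omega_m\Gamma$, the cost is $O(br\omega_m\Gamma^\theta)$ in either case. Charge it to the $b-1$ points of the larger set other than its center. Such a point $x$ has $\omega_{\rk(x)}\ge\omega_m$ and $\ell-r\le\rk(x)<\ell$, so it is charged by $O(r)$ pairs. By Lemma~\ref{lem:weights}, the total expected time is $O(n\log(n/\eps)+nr^2\Gamma^\theta)$. Hence $\alpha_d\le\theta$.
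\end{proof}

\subsection{Reducing the Precision}

The next lemma combines three known devices. The first moves the powers of a digit expansion to the other factor of an inner product, as in lattice cryptography~\cite{BGV12}. The second replaces a threshold by a disjunction of equalities, as in~\cite{HP10}. The third turns squared inner products into inner products by tensoring, as in~\cite{Wil18}. Our use of two different bases keeps the entries and the number of guesses small at the same time.

\begin{lemma}\label{lem:precision}
Fix $C\ge1$ and $\delta\in(0,1)$, and let $n$ be sufficiently large. Let $A$ and $B$ be sets of at most $n$ vectors in $\{-n^C,\dots,n^C\}^D$, where $D\le\log n$. In time $n^{1+\delta+o(1)}$ one can compute at most $n^\delta$ pairs of maps $\varphi\colon A\to\Z^{D'}$ and $\psi\colon B\to\Z^{D'}$, with $D'=O(D^2)$, such that for all $a\in A$ and $b\in B$:
\begin{enumerate}[(1)]
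\item every pair of maps satisfies $\|\varphi(a)\|_2,\|\psi(b)\|_2\le n^\delta$ and $\langle\varphi(a),\psi(b)\rangle\ge0$;
\item $\langle a,b\rangle\ge1$ if and only if $\langle\varphi(a),\psi(b)\rangle=0$ for some pair of maps.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\lceil8C/\delta\rceil+1$, $Q=\lceil n^{\delta/4}\rceil$, and $P=\lceil n^{\delta/(8J)}\rceil$. Expand the positive and negative parts of the coordinates of $a$ in base $P$. This gives
\[
v:=\langle a,b\rangle=\sum_{i=1}^{F}\bar a_i\bar b_i,\qquad F=O(D).
\]
Here $\bar a_i\in\{0,\dots,P-1\}$ depends only on $a$. Each $\bar b_i$ is a coordinate of $b$ multiplied by a signed power of $P$ of size at most $n^C$, so $|\bar b_i|\le n^{2C}<Q^J$.

Put $Z=FP$ and $v_j=\sum_i\bar a_i\lfloor\bar b_i/Q^j\rfloor$ for $0\le j\le J$. Then
\begin{equation}\label{eq:vj}
v_0=v,\qquad v_J\le0,\qquad0\le v/Q^j-v_j<Z,\qquad0\le v_j-Qv_{j+1}<ZQ\quad(j<J).
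\end{equation}
Both $v_J$ and $v_j-Qv_{j+1}$ are linear forms in $\bar a$. Their coefficients are integers of absolute value less than $Q$ that depend only on $b$.

A \emph{guess} consists of an index $j<J$ and integers $w_j\in[1,ZQ]$ and $w_{j+1},\dots,w_J\in(-Z,0]$. It is \emph{correct} for $(a,b)$ if $v_i=w_i$ for all $i\ge j$. If some guess is correct, then $v\ge Q^jv_j\ge1$. Conversely, suppose $v\ge1$, and let $j$ be the largest index with $v_j\ge1$. By \eqref{eq:vj}, we have $j<J$, $v_i\in(-Z,0]$ for $i>j$, and $v_j<ZQ$. So some guess is correct. The number of guesses is at most $JQZ^{J+1}\le n^{\delta/2+o(1)}$.

By downward induction, a guess is correct exactly when
\[
v_J=w_J\qquad\text{and}\qquad v_i-Qv_{i+1}=w_i-Qw_{i+1}\quad(j\le i<J).
\]
With $\tilde a=(\bar a,1)$, these equations have the form $\langle\tilde a,\beta_i\rangle=0$ for $j\le i\le J$. The integer vectors $\beta_i$ depend only on $b$ and the guess, and their entries have absolute value at most $2ZQ$. For this guess define
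\[
\varphi(a)=\tilde a\otimes\tilde a,\qquad\psi(b)=\sum_{i=j}^J\beta_i\otimes\beta_i .
\]
Then $\langle\varphi(a),\psi(b)\rangle=\sum_i\langle\tilde a,\beta_i\rangle^2$. This is nonnegative, and it vanishes exactly when the guess is correct. The dimension is $(F+1)^2$, and both norms are at most $n^{3\delta/4+o(1)}$.
\end{proof}

\subsection{From Low-Precision Instances to Approximate MST}

\begin{lemma}\label{lem:embed}
Fix an integer $t\ge1$, and let $\varphi,\psi$ satisfy (1) of Lemma~\ref{lem:precision}. In time $n^{1+o(1)}$ one can construct points $x_a$ $(a\in A)$ and $y_b$ $(b\in B)$ in $\R^{D'+2t+2}$ with $O(\log n)$-bit coordinates, and a number $\eps=\Omega(n^{-1-1/t-2\delta})$, such that the following holds. The point set is $(K,t)$-homogeneous, where $K$ depends only on $t$. If some pair has $\langle\varphi(a),\psi(b)\rangle=0$, then every $(1+\eps)$-approximate MST contains the edge $x_ay_b$ of such a pair.
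\end{lemma}

\begin{proof}
Let $S=\lceil n^\delta\rceil$, $q=\lceil n^{1/t}\rceil$, and $\rho=10tq$. Assign to the elements of $A$ consecutive vertices $\sigma_a$ of a Hamiltonian path in the grid $\{1,\dots,q\}^t$. Do the same for $B$. Define
\[
x_a=\big(\sigma_a,\ \mu_a,\ \mathbf 0,\ 0,\ \varphi(a)/S\big),\qquad
y_b=\big(\mathbf 0,\ 0,\ \sigma_b,\ \mu_b,\ -\psi(b)/S\big),
\]
where $\mu_a,\mu_b>0$ are chosen so that all points have norm $\rho$. Then
\begin{equation}\label{eq:cross}
\|x_a-y_b\|_2^2=2\rho^2+2\langle\varphi(a),\psi(b)\rangle/S^2 .
\end{equation}

The vector $\zeta_a=(\sigma_a,\varphi(a)/S)$ has norm at most $\rho/5$, and $\zeta\mapsto\sqrt{\rho^2-\|\zeta\|_2^2}$ is $1$-Lipschitz on that ball. For distinct $a,a'$ we therefore have
\[
\|\sigma_a-\sigma_{a'}\|_2\le\|x_a-x_{a'}\|_2\le2\|\zeta_a-\zeta_{a'}\|_2\le\min\{6\|\sigma_a-\sigma_{a'}\|_2,\ \rho\}.
\]
The same holds for the points $y_b$. Each side is thus a subset of $\Z^t$ up to distortion $6$, which proves homogeneity. It also shows that the MST has weight at most $W=12n+2\rho=O(n)$.

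All edges within a side are shorter than all edges between the sides. So Kruskal's algorithm spans each side and then adds a shortest edge between them. Suppose some pairs have inner product zero, and delete their edges. By \eqref{eq:cross} and integrality, the MST weight increases by at least
\[
\sqrt{2\rho^2+2/S^2}-\sqrt{2\rho^2}\ \ge\ \eta:=\frac1{2\rho S^2}.
\]
Every spanning tree that avoids those edges is therefore heavier than the optimum by at least $\eta$. Round the coordinates to $O(\log n)$ bits so that no tree changes weight by more than $\eta/10$. This affects $K$ only by a constant factor. The lemma follows with $\eps=\eta/(4W)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:equiv} and~\ref{thm:ovh}}

Suppose an MST algorithm takes time $n^{1+o(1)}\eps^{-\alpha}$ on the instances of Lemma~\ref{lem:embed}. Run it for every pair of maps from Lemma~\ref{lem:precision}, and test the output edges. This finds a pair with $\langle a,b\rangle\ge1$ whenever one exists. One extra coordinate shifts all inner products by a common integer, so binary search finds a pair of maximum inner product. The total time is
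\begin{equation}\label{eq:total}
n^{1+\delta+\alpha(1+1/t+2\delta)+o(1)}.
\end{equation}
For a bounded-error algorithm, repeat each call $O(\log n)$ times. Exact BCP is a special case, because
\[
-\|a-b\|_2^2=\big\langle(a,\|a\|_2^2,1),\ (2b,-1,-\|b\|_2^2)\big\rangle .
\]

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Both sequences are nondecreasing and at most $1$, so the limits exist. Lemma~\ref{lem:alpha-theta} gives $\alpha_d\le\theta_d$. Now fix $\alpha>\lim_d\alpha_d$, $t$, and $\delta$. For any constants $d$ and $C$, the reduction produces MST instances of constant dimension. Hence \eqref{eq:total} applies and gives $\theta_d\le\delta+\alpha(1+1/t+2\delta)$. Let $\delta\to0$, $t\to\infty$, and $\alpha\to\lim_d\alpha_d$.
\end{proof}

OVH states that for every $\kappa>0$ there is a $c$ such that no randomized algorithm finds an orthogonal pair between two sets of $n$ vectors in $\{0,1\}^{c\log n}$ in time $O(n^{2-\kappa})$. Chen~\cite{Che20} proved that, under OVH, computing the maximum inner product between two sets of $n$ integer vectors of dimension $2^{O(\log^*n)}$ with $O(\log n)$-bit entries requires time $n^{2-o(1)}$.

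\begin{proof}[Proof of Theorem~\ref{thm:ovh}]
Apply the reduction to Chen's instances. The MST instances have dimension $d=2^{O(\log^*n)}$, so $2^{2^{O(d)}}=n^{o(1)}$. If $\alpha<t/(t+1)$, then for a small enough constant $\delta$ the bound \eqref{eq:total} is $O(n^{2-\kappa})$, where $\kappa>0$ depends only on $\alpha$ and $t$. This contradicts Chen's theorem. For the last claim, choose $t$ with $t/(t+1)>\alpha$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We return to the oracle model. Fix $\lambda=2^t\ge4$. Every finite subset of $\ell_2$ embeds isometrically into $\ell_p$: the space $\ell_2$ embeds into $L_p$ through Gaussian random variables, and finite subsets of $L_p$ embed into $\ell_p$~\cite{Bal90}. So we may assume $1<p\le2$ and $s=p-1$.

\subsection{Gadget Metric}

Let $k\ge1$ be an integer with $\lambda^{k+1}\le n$, and let $X=\{0,\dots,n-1\}$. Form a rooted tree with leaf set $X$. Its nodes of height $h$ are the classes of points with the same value of $\lfloor x/\lambda^h\rfloor$, and its root is at the least height $h$ with $\lambda^h\ge n$. Put
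\[
D_0=0,\qquad D_h=2^h\quad(1\le h\le k),\qquad D_h=2^{h+1}\quad(h>k).
\]
Let $\dist_0(x,y)=D_h$, where $h$ is the height of the lowest common ancestor of $x$ and $y$.

Call the nodes of height $k$ \emph{blocks}, and write $b=\lambda^k$ and $R=D_{k+1}=2^{k+2}$. There are $g=\lfloor n/(\lambda b)\rfloor\ge n/(2\lambda b)$ nodes of height $k+1$ with exactly $\lambda b$ leaves. In each of them, choose a \emph{marked pair} independently and uniformly among the $b^2$ pairs between its first two blocks. Define
\[
\dist(x,y)=\begin{cases}(R^p-2)^{1/p}&\text{if }\{x,y\}\text{ is marked,}\\\dist_0(x,y)&\text{otherwise.}\end{cases}
\]
Since $R\ge8$, marked pairs have distance greater than $R/2$. By concavity, each of them saves
\begin{equation}\label{eq:eta}
\eta=R-(R^p-2)^{1/p}\ge\frac2p\,R^{1-p}\ge\frac{2^{-ks}}4 .
\end{equation}

\begin{lemma}\label{lem:gadget}
For every choice of marked pairs, $(X,\dist)$ embeds isometrically into $\ell_p$ and has doubling dimension at most $t$.
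\end{lemma}

\begin{proof}
\emph{Embedding.} Use one coordinate for each non-root node. If the node has height $h$, this coordinate equals $((D_{h+1}^p-D_h^p)/2)^{1/p}$ on its leaves and $0$ elsewhere. The $p$-th powers telescope, so this embeds $\dist_0$ isometrically.

The private coordinate of a leaf has $p$-th power $2^{p-1}\ge1$. Split it into two private coordinates with values $1$ and $(2^{p-1}-1)^{1/p}$. Now, for each marked pair, identify the value-$1$ coordinates of its two endpoints. The marked pairs are disjoint. This lowers the $p$-th power of each marked distance by $2$ and changes no other distance.

\emph{Doubling dimension.} Consider a ball of radius $r$ around $x$. Suppose first that $x$ is in a marked pair and $R-\eta\le r<R$. Then the ball consists of the block of $x$ and the partner of $x$. The block has diameter $R/4<r/2$, so two balls of radius $r/2$ suffice.

In every other case the ball is the same as for $\dist_0$. It is then a singleton or the leaf set of a node of height $h\ge1$ with $D_h\le r$. That node has at most $\lambda$ children, each of diameter at most $D_{h-1}\le r/2$.
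\end{proof}

\begin{lemma}\label{lem:gap}
If $\eps\le2^{-k(t+s)}/(256\lambda)$, then every $(1+\eps)$-approximate MST of $(X,\dist)$ contains at least $g/2$ marked pairs. So does every $(1+\eps)$-approximate tour.
\end{lemma}

\begin{proof}
For both problems, some optimal solution under $\dist_0$ contains all marked pairs. For trees, run Kruskal's algorithm and break ties in favor of marked pairs. They join disjoint pairs of blocks, so none is rejected.

For tours, observe that $\dist_0$ is the path metric of our tree when the edge above a node of height $h$ has length $(D_{h+1}-D_h)/2$. Every tour crosses every tree edge at least twice, and a depth-first order of the leaves crosses it exactly twice. We can choose this order so that the endpoints of each marked pair are consecutive.

Below the root there are at most $2n/\lambda^h$ nodes of height $h$. Both optima are therefore at most $\sum_{h\ge0}(2n/\lambda^h)\,2^{h+2}\le16n$.

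The weight of a solution under $\dist$ is its weight under $\dist_0$ minus $\eta$ for each marked pair it contains. Hence a solution that misses $f$ marked pairs exceeds the optimum by at least $f\eta$. For a $(1+\eps)$-approximation, \eqref{eq:eta} and $b=2^{kt}$ give
\[
f\le\frac{16\eps n}\eta\le\frac n{4\lambda b}\le\frac g2.\qedhere
\]
\end{proof}

\subsection{Finding the Hidden Pairs}

\begin{lemma}\label{lem:queries}
There is a constant $c=c(\lambda)>0$ such that any algorithm as in Theorem~\ref{thm:lower} makes at least $c\min\{n^2,n\eps^{-t/(t+s)}\}-n$ distance queries in expectation on some input. The same holds for $(1+\eps)$-approximate tours.
\end{lemma}

\begin{proof}
Let $k\ge1$ be the largest integer with $\lambda^{k+1}\le n$ and $2^{k(t+s)}\le1/(256\lambda\eps)$. If there is none, then $\min\{n,\eps^{-t/(t+s)}\}=O(1)$, and the claim is vacuous for small $c$. Otherwise, maximality gives
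\[
b=2^{kt}=\Omega\big(\min\{n,\eps^{-t/(t+s)}\}\big).
\]

We use the counting argument of~\cite{HHSY26}. Reveal everything except the marked pairs. A useful query then tests one of the $b^2$ candidates in one of $g$ independent groups. When the algorithm stops, let it also query its at most $n$ output edges. Let $q$ be the number of distinct queries, including these. By Lemma~\ref{lem:gap}, the expected number of marked pairs queried is at least $\frac23\cdot\frac g2=g/3$.

Consider a new query to a group that has received at most $b^2/2$ earlier queries. Given the history, it finds the marked pair with probability at most $2/b^2$. At most $2q/b^2$ groups ever receive more than $b^2/2$ queries, and each contains only one marked pair. Thus $g/3\le4\E[q]/b^2$, so
\[
\E[q]\ge\frac{gb^2}{12}\ge\frac{nb}{24\lambda}.
\]
Subtract the added queries and fix a choice of marked pairs that attains at least the average. By Lemma~\ref{lem:gadget}, this is a valid input.
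\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
It is shown in~\cite[Section~6.2]{HHSY26} that, in our model, finding a constant-factor approximate MST with probability $2/3$ on all relabelings of $\{1,\dots,n\}\subset\R$ takes expected time $\Omega(n\log n)$. These inputs lie in $\ell_p$ and have doubling dimension at most $2\le t$. Lemma~\ref{lem:queries} gives a second lower bound, since each query takes unit time. The running time is at least the average of the two bounds, and the term $-n$ is absorbed by $\Omega(n\log n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In the distance-oracle model, the price of accuracy for MST in $\ell_p$ is $\eps^{-t/(t+s)}$ per point, where $t$ is the doubling dimension and $s$ measures the smoothness of the norm. As $t\to\infty$ or $p\to1$, the exponent approaches the value $1$ known for general doubling metrics. With coordinates in fixed dimension, the limiting exponent is that of exact closest pairs.

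The value of $\alpha_d$ remains open for every $d\ge4$; in the first open case we know only that $\alpha_4\le1/3$. Another question is whether the estimator of Section~\ref{sec:estimator} gives optimal bounds for minimum-weight perfect matching. There the optimum can be much smaller than the MST weight, to which we charge all errors.

\section*{AI Methodology}

This manuscript, including its proofs, was produced by an AI system (Claude). The proofs have not been machine-checked or independently refereed.

\end{document}
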